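\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[paper=a4paper,left=28mm,right=24mm,top=25mm,bottom=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\wdim}{w.dim}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Syz}{Syz}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}

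\begin{document}

\title[The Direct Summand Theorem for coherent regular rings]{The Direct Summand Theorem for coherent regular rings depends on the characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13D22, 13D05, 13B21, 13F15}

\begin{abstract}
A coherent regular local ring that contains a field splits off from all of its module-finite extensions. We prove that this is false in mixed characteristic. For every prime $p$ we construct a coherent factorial local domain of mixed characteristic $(0,p)$ and of weak global dimension three, the least possible value, with a module-finite extension that does not split. A localization of the example contains $\QQ$ and violates the Balanced Big Cohen--Macaulay Module Theorem. So neither theorem has a characteristic free proof that uses only the finiteness of free resolutions over a regular ring.
\end{abstract}

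\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(R,\fm_R)$ be a commutative local ring, not necessarily Noetherian. Following Bertin \cite{Bertin}, one calls $R$ \emph{coherent regular} if every finitely presented $R$-module has a finite resolution by finite free modules. By the Auslander--Buchsbaum--Serre theorem, the Noetherian rings of this kind are the usual regular local rings. This paper concerns the following two statements, both of which are theorems when $R$ is Noetherian and regular.

\smallskip
\textbf{Direct Summand Theorem (DST):} Every module-finite ring extension $R\subseteq S$ splits as a map of $R$-modules.

\smallskip
\textbf{Balanced Big Cohen--Macaulay Module Theorem (BCM):} Every module-finite ring extension $S$ of $R$ has a module $N$ that is flat over $R$ and satisfies $N\neq \fm_RN$.

\smallskip
Over a Noetherian regular local ring, the two conditions on $N$ say exactly that $N$ is a balanced big Cohen--Macaulay module \cite[(6.7)]{HH}.

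Hochster proved both statements for Noetherian rings containing a field \cite{HoContracted,HoTopics}. In mixed characteristic, Heitmann \cite{HeitmannDS} proved the DST in dimension three, and Andr\'e \cite{Andre} proved both statements in all dimensions; see also Bhatt \cite{Bhatt}. These proofs of the DST use the trace, the Frobenius map or perfectoid rings, according to the characteristic. Tavanfar \cite{Tavanfar} seeks a single characteristic free proof. His Theorem 5.1 reduces this task to the behavior of the Canonical Element Property under localization of excellent factorial domains, and his Corollary 5.2 gives a similar reduction for the BCM.

One may ask what a characteristic free proof could be based on. The two arguments for the DST in equal characteristic need nothing from $R$ except the finiteness of free resolutions, and they apply to every coherent regular local ring containing a field (Proposition \ref{PropPositive}). The known results in mixed characteristic point the same way. Valuation rings satisfy the DST and even its derived form, by Antieau and Datta \cite{AD}. Lyu \cite{Lyu} recently proved the DST, in all characteristics, for every coherent regular local ring that is essentially of finite presentation over a valuation ring. It is therefore natural to expect that the DST is a consequence of homological regularity alone. Our main result is that it is not.

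\begin{thmA}[Theorem \ref{ThmMain}]
For every prime $p$ there is a coherent regular local ring $R$ of mixed characteristic $(0,p)$ for which the DST fails. The ring $R$ is a countable factorial domain of weak global dimension $3$. It has a module-finite extension domain $S$ and a four-generated ideal $\fb$ with $\fb S\cap R\neq\fb$.
\end{thmA}

Both the characteristic and the dimension are forced: the DST holds for coherent regular local rings that contain a field, and for those of weak global dimension at most $2$. In this class of rings, then, the truth of the statement depends on the characteristic. For the BCM, even equal characteristic is not enough.

\begin{thmB}[Theorem \ref{ThmBCM}]
There is a coherent regular factorial local domain containing $\QQ$, of weak global dimension $3$, for which the DST holds and the BCM fails.
\end{thmB}

We do not give a characteristic free proof of the Noetherian theorems, and our results do not exclude one. They show that any such proof has to use the Noetherian hypothesis for more than coherence, finite free resolutions and factoriality. Theorem B shows the same for any deduction of the BCM from the DST.

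Coherence is the difficult requirement in Theorem A. Without it there are easy examples even in characteristic $p$: the perfect closure of a nodal curve has finite weak global dimension \cite[\S11]{BS} and is not normal.

The proof of Theorem A has the following main steps. Put $F=X^4+Y^4+Z^4$.

\begin{enumerate}[(i)]
\item In Section \ref{SecFermat} we show that the local cohomology class $[Z^3/(XYU)]$ of the hypersurface $U^4=F$ is killed, in a finite extension, by an element $g$ of very small degree. We use isogenies of an abelian surface, which is the method of Roberts, Singh and Srinivas \cite{RSS}. We also prescribe the values of $g$ along one line up to $p$-power roots of unity.

\item In Section \ref{SecHull} we construct a coherent regular local ring $D$ of mixed characteristic with elements $x,y,z$ such that $F(x,y,z)=0$ and $z^3\notin(x,y)D[1/p]$. The ring is obtained by adjoining generic bases of syzygy modules, in the spirit of the generic constructions of Hochster \cite{HoTopics} and Bruns \cite{Bruns}. The invariant theory of $\GL_r$ over $\ZZ$ preserves the non-membership.

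\item Let $H$ be the local ring of $D[t]$ at $(\fm_D,t)$. We do not know, and do not need, that $H$ is coherent. In Section \ref{SecSubring} we find coherent subrings $R\subseteq H$ over which $H$ is faithfully flat and which contain generic perturbations of $x,y,z$. This adapts the technique of transcendental adjunctions that Heitmann \cite{HeitmannUFD} used to build Noetherian rings with prescribed completion.

\item In Section \ref{SecMain} we pull the cover of (i) back to $R$. There $g=t+\varpi w$, where $w$ is integral over $R$ and $\varpi$ is a non-unit dividing $p$. A splitting would send $g$ to an element of $H$ whose coefficient of $t$ is a unit, and this would put $z^3$ into $(x,y)D[1/p]$.
\end{enumerate}

\section{Preliminaries}

All rings are commutative with identity. Local rings are not assumed to be Noetherian. The weak global dimension of a ring $A$ is denoted by $\wdim A$. A sequence is \emph{weakly regular} if each term is a nonzerodivisor modulo the preceding terms.

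\subsection{Preliminaries on coherent regular rings}

\begin{rem}\label{RemCoherent}
We use the following standard facts, for which we refer to \cite{Glaz}.
\begin{enumerate}[(i)]
\item Localizations of a coherent ring, and finite free algebras over it, are coherent.
\item A coherent local ring of finite weak global dimension is coherent regular.
\item A coherent regular local ring is a GCD domain. In particular it is normal.
\item Localization does not increase the weak global dimension, and $\wdim A[t]\le \wdim A+1$. If $A\to B$ is faithfully flat, then $\wdim A\le\wdim B$.
\end{enumerate}
\end{rem}

The arguments for the next proposition are the classical ones (cf. \cite{HoContracted}). We include them to make it visible that they need no chain condition.

\begin{prop}\label{PropPositive}
Let $R$ be a coherent regular local ring. If $R$ contains a field, then $R$ satisfies the DST. If $\wdim R\le 2$, then $R$ satisfies the DST and the BCM.
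\end{prop}

\begin{proof}
Let $R\subseteq S$ be module-finite. After dividing by a prime lying over $(0)$ we may assume that $S$ is a domain. Then $S$ embeds in a finite free $R$-module, so $S$ and $S^*=\Hom_R(S,R)$ are nonzero finitely presented $R$-modules.

If $\QQ\subseteq R$, the normalized trace is a splitting, because $R$ is normal.

Suppose that $R$ has characteristic $p>0$. The acyclicity criterion for finite free complexes holds over every ring, and the grade of a finitely generated ideal depends only on its radical \cite[9.1.3 and 9.1.6]{BH}. So base change along the Frobenius map keeps finite free resolutions acyclic. Since $R/I$ has such a resolution for every finitely generated ideal $I$, the Frobenius map is flat. Let $\tau=\{\phi(1):\phi\in S^*\}$, a nonzero finitely generated ideal. By flatness, the corresponding ideal for the Frobenius base change $S^{(p)}$ of $S$ is $\tau^{[p]}$. The relative Frobenius $S^{(p)}\to S$ is a map of $R$-algebras, so $\tau\subseteq\tau^{[p]}\subseteq\tau^2$. Nakayama's lemma gives $\tau=R$.

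Finally let $\wdim R\le2$. The module $S^*$ is the kernel of a map of finite free modules, so it is free over $R$. This proves the BCM. The action of $S$ on $S^*$ is an $R$-algebra map from $S$ to a matrix ring over $R$, and its $(1,1)$-entry is a splitting.
\end{proof}

\subsection{Preliminaries on Krull domains}

\begin{defi}
A \emph{Krull family} on a field $K$ is a set $\Sigma$ of discrete valuation rings with fraction field $K$ such that each nonzero element of $K$ is a unit in all but finitely many of them. We write $A(\Sigma)=\bigcap_{W\in\Sigma}W$.
\end{defi}

The ring $A(\Sigma)$ is a Krull domain. For $0\neq a\in A(\Sigma)$, the ring $A(\Sigma)[1/a]$ is the intersection of those $W\in\Sigma$ in which $a$ is a unit. The class of Krull domains is closed under localization, polynomial extension and intersection with a subfield. The normalization of a Noetherian domain is a Krull domain, and a Krull domain that is a GCD domain is factorial. See \cite{Fossum} for all of this.

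\subsection{Preliminaries on invariants}

Let $G=\GL_r$, regarded as a group scheme over $\ZZ$. By a \emph{$G$-ring} we mean a ring $B$ with a coaction $B\to B\otimes_\ZZ\ZZ[G]$ that is a ring homomorphism.

\begin{rem}\label{RemInvariants}
Let $B$ be a $G$-ring.
\begin{enumerate}[(i)]
\item Any intersection of $G$-stable subrings of $B$ is $G$-stable, because $\ZZ[G]$ is a free abelian group. Indeed, $\ZZ[G]$ is the union of the groups $\det^{-n}\ZZ[h_{ij}]$, whose successive quotients are isomorphic to the free group $\ZZ[h_{ij}]/(\det)$.
\item If $\QQ\subseteq B$, the Reynolds operator is a $B^G$-linear retraction $B\to B^G$.
\item If $B\to B'$ is a surjection of $G$-rings, then every element of $(B')^G$ has a power in the image of $B^G$. This is the geometric reductivity of $G$ over $\ZZ$, due to Seshadri \cite{Seshadri}. For this form of it see \cite{FvdK} or \cite[\S9]{Alper}.
\end{enumerate}
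\end{rem}

\section{An annihilator of small degree on the Fermat quartic}\label{SecFermat}

Fix a prime $p$ and a power $m\ge 8$ of $p$. Let $F=X^4+Y^4+Z^4$. The element $g$ of the next proposition has degree $1/m$.

\begin{prop}\label{PropFermat}
There are a power $\ell$ of $p$, an integer $i\geq1$, a finitely generated field $K\supseteq\QQ$, and a domain $K[X,Y,Z,U,g,s_1,s_2,s_3]$ that is integral over the polynomial ring $K[X,Y,Z]$, such that the following hold with $q=\ell m$.
\begin{enumerate}[(i)]
\item $U^4=F$, and
\[
gZ^3(XY)^{4i}F^i=s_1X^{4i+1}+s_2Y^{4i+1}+s_3UF^i .
\]
\item There are forms $e_j\in(X,Y)K[X,Y,Z]$ of degree $j\ell$, for $1\le j\le d$, with
\[
(g^q-Z^\ell)^d+e_1(g^q-Z^\ell)^{d-1}+\dots+e_d=0 .
\]
\item $K$ contains the $q$-th roots of unity.
\end{enumerate}
\end{prop}

\begin{proof}
It suffices to find such data over $\CC$, since they then descend to a finitely generated subfield.

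The Fermat quartic surface $\mathcal X=\{U^4=F\}\subset\mathbb P^3_\CC$ is a Kummer surface \cite{Inose}, \cite[Chapter 14, \S3]{Huybrechts}. Thus there are an abelian surface $\mathcal A$ and a finite double cover $\mathcal Y_1\to\mathcal X$, where $\beta_1:\mathcal Y_1\to\mathcal A$ is the blow-up of the $2$-torsion points. Let $\mathcal L_1$ be the pullback of $\mathcal O_{\mathcal X}(1)$, which is ample. Let $\Theta$ be a symmetric very ample line bundle on $\mathcal A$, and choose $n$ so large that $\mathcal L_1^{n^2}\otimes\beta_1^*\Theta^{-m}$ is ample.

Let $\beta:\mathcal Y\to\mathcal A$ be the blow-up of the $2n$-torsion points. Multiplication by $n$ lifts to a finite \'etale map $\nu:\mathcal Y\to\mathcal Y_1$. Put
\[
\mathcal L=\nu^*\mathcal L_1,\qquad \mathcal M=\mathcal L\otimes\beta^*\Theta^{-m}.
\]
Since $[n]^*\Theta\cong\Theta^{n^2}$, we have $\mathcal M^{n^2}\cong\nu^*(\mathcal L_1^{n^2}\otimes\beta_1^*\Theta^{-m})$. So $\mathcal M$ is ample. We regard $X,Y,Z,U$ as sections of $\mathcal L$. The ring $B=\bigoplus_{j\ge0}H^0(\mathcal Y,\mathcal L^j)$ is a domain, and it is finite over $\CC[X,Y,Z]$.

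Let $\Phi\subset\mathcal Y$ be the finite set $\{X=Y=0\}$. The section $Z$ has no zero on $\Phi$. Choose $\theta\in H^0(\mathcal Y,\beta^*\Theta)$ with no zero on $\Phi$. Because $\mathcal M$ is ample, for a large power $\ell$ of $p$ there is a section $\sigma\in H^0(\mathcal Y,\mathcal M^\ell)$ that agrees with $Z^\ell/\theta^{q}$ at every point of $\Phi$. Then $\sigma\theta^q\in B_\ell$. Let $g$ be a $q$-th root of $\sigma\theta^q$ in an algebraic closure of $\Frac B$.

The element $g^q-Z^\ell\in B_\ell$ vanishes on $\Phi$, so it lies in $\sqrt{(X,Y)B}$. The lower coefficients of its minimal polynomial over $\CC(X,Y,Z)$ are therefore forms that lie in the prime ideal $(X,Y)$ \cite[5.14 and 5.15]{AM}. This proves (ii).

We have $H^2(\mathcal Y,\beta^*\Theta)=H^2(\mathcal A,\Theta)=0$. The affine open sets $X\ne0$, $Y\neq0$ and $U\neq0$ cover $\mathcal Y$, so the \v Cech cocycle $\theta Z^3/(XYU)$ is a coboundary. Clearing denominators gives, for large $i$,
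\[
\theta Z^3(XYU)^{4i}=b_1X^{4i+1}+b_2Y^{4i+1}+b_3U^{4i+1},\qquad b_j\in H^0(\mathcal Y,\beta^*\Theta\otimes\mathcal L^{8i+2}).
\]
Here $b_j/\theta\in\Frac B$. Put $s_j=gb_j/\theta$. Then $s_j^q=\sigma b_j^q\in B$, so $s_j$ is integral over $\CC[X,Y,Z]$. Multiplying the displayed identity by $g/\theta$ gives (i).
\end{proof}

\section{A coherent regular ring of weak dimension at most two}\label{SecHull}

This section is devoted to Proposition \ref{PropHull}. All fields in it are countable of characteristic zero, and all valuation rings contain $\ZZ_{(p)}$. We first describe how to make one syzygy module free.

Let $\Sigma$ be a Krull family on a field $K$, and let $A=A(\Sigma)$. Let $\psi$ be a matrix over $A$ with $n$ columns whose kernel $N\subseteq K^n$ has dimension $r\ge1$. Choose an $n\times r$ matrix $b$ whose columns form a basis of $N$. Let $\gamma$ be an $r\times r$ matrix of indeterminates, and put
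\[
\varepsilon=b\gamma,\qquad C=K[\gamma,\det\gamma^{-1}],\qquad K'=\Frac C .
\]
For $W\in\Sigma$, the module $N\cap W^n$ is a direct summand of $W^n$. Choose a matrix $b_W$ whose columns form a basis of it, and write $\varepsilon=b_W\gamma_W$. The subring
\[
C_W=W[\gamma_W,\det\gamma_W^{-1}]\subseteq C
\]
does not depend on the choice of $b_W$. Its localization $W'$ at the prime $\fm_WC_W$ is a discrete valuation ring with the same uniformizer as $W$. We have $W'\cap C=C_W$ and $W'\cap K=W$. Let $\Sigma'$ consist of the rings $W'$ for $W\in\Sigma$, together with the localizations of $C$ at its primes of height one.

For all but finitely many $W$ we can take $b_W=b$. It follows that $\Sigma'$ is a Krull family on $K'$. Its ring is
\[
A':=A(\Sigma')=\bigcap_{W\in\Sigma}C_W,\qquad\text{and}\qquad A'\cap K=A .
\]

\begin{lem}\label{LemFrame}
In this situation the following hold.
\begin{enumerate}[(i)]
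\item The matrix $\varepsilon$ has entries in $A'$, and its columns form a basis of the kernel of $\psi$ over $K'$. In each member of $\Sigma'$, some maximal minor of $\varepsilon$ is a unit.
\item Fix an ideal $\fa\subseteq A$ and an element $a\in A$. For a domain $B\supseteq A$ put
\[
J(B)=\{f\in B: fa\in\fa B[1/p]\}.
\]
If $J(A)+pA\neq A$, then $J(A')+pA'\neq A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) This follows from $\varepsilon=b\gamma=b_W\gamma_W$, since some maximal minor of $b_W$ is a unit of $W$.

(ii) Let $G=\GL_r$ act on $C$ by right multiplication on $\gamma$. Then $C^G=K$, and each $C_W$ is $G$-stable. By Remark \ref{RemInvariants}(i), $A'$ is a $G$-ring, and $(A')^G=A$. The ideal $J(A')$ is the kernel of the equivariant map $A'\to A'[1/p]/\fa A'[1/p]$ that multiplies by $a$. So it is $G$-stable.

Suppose that $J(A')+pA'=A'$. Then $A'\to A'/J(A')\times A'/pA'$ is a surjection of $G$-rings. By Remark \ref{RemInvariants}(iii), the invariant idempotent $(0,1)$ is the image of some $f\in A$. Thus $f-1\in pA'\cap K=pA$ and $fa\in\fa A'[1/p]$. The ring $A'[1/p]$ contains $\QQ$, and its ring of invariants is $A[1/p]$. Applying the Reynolds operator we get $fa\in\fa A[1/p]$. Hence $f\in J(A)$ and $J(A)+pA=A$.
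\end{proof}

\begin{prop}\label{PropHull}
Let $V'$ be a countable discrete valuation ring of mixed characteristic $(0,p)$. There is a countable local Krull domain $D$ dominating $V'$, with elements $x,y,z\in\fm_D$, such that:
\begin{enumerate}[(i)]
\item $D$ is coherent and $\wdim D\le2$;
\item $x^4+y^4+z^4=0$ and $z^3\notin(x,y)D[1/p]$;
\item any two linear forms in $x,y,z$ over $V'[1/p]$ that have no common zero on the projective curve $x^4+y^4+z^4=0$ form a weakly regular sequence on $D[1/p]$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $A_0$ be the normalization of $V'[x,y,z]/(x^4+y^4+z^4)$, let $K_0=\Frac A_0$, and let $\Sigma_0$ be the family of localizations of $A_0$ at its primes of height one. Define $J(-)$ as in Lemma \ref{LemFrame}, with $\fa=(x,y)$ and $a=z^3$.

The graded ring $V'[1/p][x,y,z]/(x^4+y^4+z^4)$ is normal, so it equals $A_0[1/p]$. The constant term of any element of $A_0$ is integral over $V'$, so it lies in $V'$. Modulo $(x,y)$ the ring $A_0[1/p]$ becomes $V'[1/p][z]/(z^4)$, so every element of $J(A_0)$ has constant term zero. Therefore $J(A_0)+pA_0\neq A_0$.

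Now iterate the construction that precedes Lemma \ref{LemFrame}. This gives Krull families $\Sigma_n$ on countable fields $K_0\subseteq K_1\subseteq\cdots$, with rings $A_n=A(\Sigma_n)$. By a diagonal enumeration we arrange that every matrix over every $A_n$ with nonzero kernel is treated at some later stage. Put $K_\infty=\bigcup K_n$ and $A_\infty=\bigcup A_n$.

For $W\in\Sigma_n$, the successive extensions $W\subseteq W'\subseteq W''\subseteq\cdots$ have a common uniformizer. So their union is a discrete valuation ring with fraction field $K_\infty$. Let $\Sigma_\infty$ be the set of all these unions, for all $n$. It has the following property.
\begin{equation}\label{EqRestriction}
\parbox{0.84\textwidth}{The members of $\Sigma_\infty$ that do not contain $K_n$ correspond bijectively to the members of $\Sigma_n$, by intersection with $K_n$.}
\end{equation}
Hence $\Sigma_\infty$ is a Krull family and $A(\Sigma_\infty)=A_\infty$.

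Let $\psi$ be a matrix over $A_\infty$ with nonzero kernel, and let $\varepsilon$ be the matrix that was adjoined when $\psi$ was treated. A vector $v$ over $A_\infty$ with $\psi v=0$ equals $\varepsilon u$ for a unique vector $u$ over $K_\infty$. By Lemma \ref{LemFrame}(i), property \eqref{EqRestriction} and Cramer's rule, the entries of $u$ lie in every member of $\Sigma_\infty$, and thus in $A_\infty$. So the kernel of every matrix over $A_\infty$ is free of finite rank. This implies that $A_\infty$ is coherent and that $\wdim A_\infty\le 2$.

By Lemma \ref{LemFrame}(ii) and induction, $J(A_n)+pA_n\neq A_n$ for all $n$. Since $J(A_\infty)=\bigcup J(A_n)$, some maximal ideal of $A_\infty$ contains $J(A_\infty)$ and $p$. Let $D$ be the localization of $A_\infty$ at such an ideal. Then $D$ dominates $V'$, and (i) and (ii) hold. We have $x,y,z\in\fm_D$ because these elements lie in $J(A_\infty)$.

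Let $\lambda_1,\lambda_2$ be linear forms as in (iii). They generate an ideal of height two in $A_0[1/p]$. Let $W\in\Sigma_\infty$ be a member in which $p$ is a unit. By \eqref{EqRestriction} with $n=0$, one of $\lambda_1,\lambda_2$ is a unit of $W$. So if $\lambda_2b=\lambda_1c$ in $A_\infty[1/p]$, then $b/\lambda_1=c/\lambda_2$ lies in every such $W$, and hence in $A_\infty[1/p]$. Thus $\lambda_1,\lambda_2$ is weakly regular on $A_\infty[1/p]$ and on its localization $D[1/p]$.
\end{proof}

\section{Coherent subrings of a polynomial extension}\label{SecSubring}

Throughout this section $(D,\fm,k)$ is a countable coherent local domain, $\varpi$ is a nonzero element of $\fm$, and $k$ has infinite transcendence degree over its prime field. We put
\[
H=D[t]_{(\fm,t)}\ \subseteq\ Q=D[t]_{\fm D[t]} .
\]
The residue field of $Q$ is $k(t)$, and the residue of $u\in Q$ is written $\bar u$. For a row $f=(f_1,\dots,f_n)$ over a ring $A$, we write $\Syz_A(f)=\{v\in A^n: f\cdot v=0\}$.

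\begin{defi}
A subfield $L\subseteq\Frac H$ containing $\varpi$ is \emph{admissible} if it satisfies the following two conditions.
\begin{enumerate}[(a)]
\item Every nonzero element of $L$ has the form $\varpi^nu$ with $n\in\ZZ$ and $u\in Q^\times$. Thus $L\cap Q$ is a discrete valuation ring with uniformizer $\varpi$, and it is dominated by $Q$.
\item The residue field $\bar L\subseteq k(t)$ of $L\cap Q$ has finite transcendence degree over the prime field.
\end{enumerate}
\end{defi}

\begin{lem}\label{LemGauss}
Let $L$ be admissible, and let $u_1,\dots,u_r\in Q$ have residues that are algebraically independent over $\bar L$. Then $u_1,\dots,u_r$ are algebraically independent over $L$, and $L(u_1,\dots,u_r)$ is admissible.
\end{lem}

\begin{proof}
A nonzero polynomial over $L$ is a power of $\varpi$ times a polynomial over $L\cap Q$ with nonzero reduction. The value of the second factor at $(u_1,\dots,u_r)$ is a unit of $Q$. This gives the independence and (a). It also shows that the new residue field is $\bar L(\bar u_1,\dots,\bar u_r)$, which gives (b).
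\end{proof}

The next lemma says that any failure of coherence of $H$ is invisible from an admissible field.

\begin{lem}\label{LemFiniteSyz}
Let $L$ be admissible and let $f$ be a row over $L\cap H$. Then $\Syz_H(f)$ is finitely generated.
\end{lem}

\begin{proof}
We may assume $f\ne0$. Multiplying $f$ by a nonzero element of $\Frac H$ does not change its syzygies. We first divide by a power of $\varpi$, so that all entries lie in $Q$ and one of them, say $f_1$, is a unit of $Q$. We then clear denominators by an element of $D[t]\setminus\fm D[t]$. Now all $f_j$ lie in $D[t]$, and $f_1$ has nonzero image in $k[t]$.

Since $k$ is infinite, there is a unit $c\in D$ such that $f_1(c)$ is a unit. Put $s=(t-c)^{-1}\in H^\times$. Then $H$ is a localization of $D[s]$. Moreover $h=s^{\deg f_1}f_1$ is a polynomial in $s$ with leading coefficient $f_1(c)$. So $H/f_1H$ is a localization of the finite free $D$-algebra $D[s]/(h)$, and it is coherent by Remark \ref{RemCoherent}(i). Hence $(f_1,\dots,f_n)H/f_1H$ is finitely presented over $H/f_1H$, and therefore over $H$. It follows that the ideal $(f_1,\dots,f_n)H$ is finitely presented.
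\end{proof}

\begin{lem}\label{LemAdjoin}
Let $L$ be admissible, let $f$ be a row over $L\cap H$, and let $v\in\Syz_H(f)$. Then there is a vector $v'\in v+t\Syz_H(f)$ whose entries generate an admissible field over $L$.
\end{lem}

\begin{proof}
Let $W=L\cap Q$. The vectors in $W^n$ killed by $f$ form a direct summand of $W^n$. Let $b_1,\dots,b_r$ be a basis of this summand. These vectors span the kernel of $f$ over $\Frac H$, and some maximal minor of the matrix they form is a unit of $W$. Hence $v=\sum u_jb_j$ with $u_j\in Q$.

Choose $\delta\in D[t]\setminus\fm D[t]$ with $\delta b_j\in H^n$ for all $j$. The field $\bar L(t,\bar\delta,\bar u_1,\dots,\bar u_r)$ has finite transcendence degree. So we can choose $c_1,\dots,c_r\in D$ whose residues are algebraically independent over it. Put
\[
v'=v+t\sum_jc_j\delta b_j=\sum_j(u_j+t\delta c_j)b_j .
\]
The entries of $v'$ generate the same field over $L$ as the elements $u_j+t\delta c_j$. The residues of these elements are algebraically independent over $\bar L$, so Lemma \ref{LemGauss} applies.
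\end{proof}

\begin{prop}\label{PropSubring}
Every admissible field $L_0$ is contained in a subfield $L\subseteq\Frac H$ such that $R=L\cap H$ is a coherent local ring and $R\to H$ is faithfully flat.
\end{prop}

\begin{proof}
The ring $H$ is countable. List all pairs $(f,v)$, where $f$ is a row over $H$ and $v\in\Syz_H(f)$, in a sequence in which each pair occurs infinitely often. We define admissible fields $L_0\subseteq L_1\subseteq\cdots$ as follows. Let $(f,v)$ be the $n$-th pair. If $f$ has entries in $L_{n-1}$, we obtain $L_n$ by adjoining the entries of a vector $v'$ given by Lemma \ref{LemAdjoin}. Otherwise $L_n=L_{n-1}$. Put $L=\bigcup L_n$ and $R=L\cap H$.

An element of $R$ that is a unit of $H$ is a unit of $R$. So $R$ is local and $R\to H$ is a local homomorphism. Let $f$ be a row over $R$. By construction,
\[
\Syz_H(f)=H\cdot\Syz_R(f)+t\Syz_H(f).
\]
The entries of $f$ lie in some $L_n$, so $\Syz_H(f)$ is finitely generated by Lemma \ref{LemFiniteSyz}. Nakayama's lemma gives $\Syz_H(f)=H\cdot\Syz_R(f)$. By the equational criterion $R\to H$ is flat, and so it is faithfully flat. Finally, $\Syz_R(f)\otimes_RH=\Syz_H(f)$ is finitely generated, and by faithful flatness so is $\Syz_R(f)$. Hence $R$ is coherent.
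\end{proof}

\section{The main results}\label{SecMain}

\begin{thm}\label{ThmMain}
Let $p$ be a prime. There is a countable coherent regular factorial local domain $R$ of mixed characteristic $(0,p)$ with $\wdim R=3$, together with a module-finite extension domain $S$ and a four-generated ideal $\fb\subseteq R$, such that $\fb S\cap R\neq\fb$. In particular $R$ is not a direct summand of $S$.
\end{thm}

\begin{proof}
We keep the notation of Proposition \ref{PropFermat}.

\medskip
\textbf{Step 1: The ring $R$.} Since $K$ is finitely generated over $\QQ$, it is the fraction field of a discrete valuation ring $V$ with residue characteristic $p$. The residue field of $V$ has finite transcendence degree over $\mathbb F_p$. Let $\varpi$ be a uniformizer of $V$, let $c_1,c_2,\dots$ be indeterminates, and put
\[
V'=V[c_1,c_2,\dots]_{(\varpi)} .
\]
Let $D$ and $x,y,z$ be given by Proposition \ref{PropHull} for $V'$. As $D$ dominates $V'$, the residues of the $c_j$ are algebraically independent over the residue field of $V$. So Section \ref{SecSubring} applies to $D$ and $\varpi$, and the field $K$ is admissible. In $H=D[t]_{(\fm_D,t)}$ put
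\[
x_1=x+c_1t^m,\qquad y_1=y+c_2t^m,\qquad z_1=z+c_3t^m .
\]
The residues of $t,x_1,y_1,z_1$ in $k(t)$ are $t,\bar c_1t^m,\bar c_2t^m,\bar c_3t^m$, and these are algebraically independent over $\bar K$. By Lemma \ref{LemGauss}, the elements $t,x_1,y_1,z_1$ are algebraically independent over $K$, and they generate an admissible field $L_0$ over $K$.

Let $R=L\cap H$ be given by Proposition \ref{PropSubring} for $L_0$. It is a countable coherent local domain of mixed characteristic $(0,p)$, and it contains $V[t,x_1,y_1,z_1]$. By Remark \ref{RemCoherent}(iv) we have $\wdim R\le\wdim H\le3$. So $R$ is coherent regular, and in particular a GCD domain. It is also a Krull domain, being the intersection of the Krull domain $H$ with a field. Hence $R$ is factorial.

\medskip
\textbf{Step 2: The extension $S$.} The forms $e_j$ lie in the ideal $(X,Y)$. So we can choose $M\ge q$ so large that
\begin{equation}\label{EqM}
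e_j(\varpi^MX,\varpi^MY,Z)\in\varpi^{qj}V[X,Y,Z]\qquad(1\le j\le d).
\end{equation}
From now on we identify the variables $X,Y,Z$ with the following elements of $R$:
\begin{equation}\label{EqXYZ}
\begin{aligned}
X&=\varpi^Mx_1&&=\varpi^Mx+\alpha_1t^m,\\
Y&=\varpi^My_1&&=\varpi^My+\alpha_2t^m,\\
Z&=t^m+\varpi^Mz_1&&=\varpi^Mz+\alpha_3t^m.
\end{aligned}
\end{equation}
Here $\alpha=(\alpha_1,\alpha_2,\alpha_3)=(\varpi^Mc_1,\varpi^Mc_2,1+\varpi^Mc_3)$. The three elements \eqref{EqXYZ} are algebraically independent over $K$. So we may regard $U,g,s_1,s_2,s_3$ as elements of an algebraic closure of $L$ that are integral over $R[1/p]$. Put
\[
u=U/t^2,\qquad w=(g-t)/\varpi .
\]
We claim that $u$ and $w$ are integral over $R$.

Since $x^4+y^4+z^4=0$, formula \eqref{EqXYZ} gives $F=X^4+Y^4+Z^4\in t^mH\subseteq t^8H$. Hence $u^4=F/t^8\in L\cap H=R$.

By \eqref{EqM} we have $e_j(X,Y,Z)\in\varpi^{qj}R$. So $(g^q-Z^\ell)/\varpi^q$ is integral over $R$, by Proposition \ref{PropFermat}(ii). Also $Z^\ell-t^q\in\varpi^MR$. Therefore
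\[
\frac{g^q-t^q}{\varpi^q}=\prod_{\omega^q=1}\Big(w+\frac{1-\omega}{\varpi}\,t\Big)
\]
is integral over $R$. As $q$ is a power of $p$, each $1-\omega$ lies in $\varpi V$. So the right side is a monic polynomial in $w$ over $R$, and $w$ is integral over $R$.

Choose $a\geq 0$ such that the elements $\varpi^as_j$ are integral over $R$, and put
\[
S=R[u,w,\varpi^as_1,\varpi^as_2,\varpi^as_3].
\]
This is a module-finite extension domain of $R$, and it contains $g=t+\varpi w$. In $R$ define
\[
\zeta=Z^3(XY)^{4i}F^i,\qquad I=(X^{4i+1},\,Y^{4i+1},\,t^2F^i).
\]
Since $U=t^2u$, Proposition \ref{PropFermat}(i) gives
\begin{equation}\label{EqRelation}
\varpi^a(t+\varpi w)\zeta=\varpi^ag\zeta\in IS .
\end{equation}

\medskip
\textbf{Step 3: The sequence $X,Y,F$ is weakly regular on $H[1/p]$.} Put $E=D[1/p]$. The ring $H[1/p]$ is a localization of $E[t]$, and $F\equiv Z^4$ modulo $(X,Y)$. So it suffices to show that $X,Y,Z$ is weakly regular on $E[t]$.

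The leading coefficient $\alpha_1$ of $X$ is a unit of $E$. Thus $X$ is a nonzerodivisor and $E[t]/(X)$ is a free $E$-module. The elements $Y$ and $Z$ act on this module as the linear forms
\[
\varpi^M\Big(y-\frac{\alpha_2}{\alpha_1}x\Big),\qquad \varpi^M\Big(z-\frac{\alpha_3}{\alpha_1}x\Big).
\]
Their only common zero in the projective plane is $\alpha$. The coordinates of $\alpha$ are algebraically independent over $K$, so $\alpha_1^4+\alpha_2^4+\alpha_3^4\neq0$. By Proposition \ref{PropHull}(iii), the two forms are weakly regular on $E$, and hence on $E[t]/(X)$.

\medskip
\textbf{Step 4: The colon ideal $(I:\zeta)$.} We have $H[1/p]/(t^2)=E[t]/(t^2)$. For $r\in H[1/p]$ write $r\equiv r_0+r_1t$ modulo $t^2$, with $r_0,r_1\in E$. If $r\in H$, then $r_0,r_1\in D$. We claim that
\begin{equation}\label{EqColon}
r\zeta\in IH[1/p]\quad\Longrightarrow\quad r_0z^3,\ r_1z^3\in(x,y)E .
\end{equation}
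By Step 3, $F$ is a nonzerodivisor on $H[1/p]/(X^{4i+1},Y^{4i+1})$. So we may cancel $F^i$ from the hypothesis, which gives
\[
rZ^3(XY)^{4i}\in(X^{4i+1},Y^{4i+1},t^2)H[1/p].
\]
Modulo $t^2$, the elements $X,Y,Z$ become $x,y,z$ up to the unit $\varpi^M$ of $E$. Comparing coefficients, we get
\[
r_jz^3(xy)^{4i}\in(x^{4i+1},y^{4i+1})E\qquad(j=0,1).
\]
The sequence $x,y$ is weakly regular on the domain $E$, by Proposition \ref{PropHull}(iii). Hence $(x^{4i+1},y^{4i+1})E:(xy)^{4i}=(x,y)E$, and \eqref{EqColon} follows.

\medskip
\textbf{Step 5: An ideal that is not contracted.} Let $\fb=I+\varpi^{a+1}\zeta R$. By \eqref{EqRelation},
\[
\varpi^at\zeta\in\fb S\cap R .
\]
Suppose that $\varpi^at\zeta\in\fb$. Then $(t-\varpi r)\zeta\in IR[1/p]$ for some $r\in R$. Applying \eqref{EqColon} to $t-\varpi r$, we obtain
\[
(1-\varpi r_1)z^3\in(x,y)D[1/p],\qquad r_1\in D .
\]
But $1-\varpi r_1$ is a unit of the local ring $D$. This contradicts Proposition \ref{PropHull}(ii). Hence $\fb S\cap R\neq\fb$, and $R\to S$ does not split. By Proposition \ref{PropPositive} this forces $\wdim R\geq3$, so $\wdim R=3$.
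\end{proof}

After $p$ is inverted the extension splits, by the trace. The relation \eqref{EqRelation} still prevents the existence of a big Cohen--Macaulay module.

\begin{thm}\label{ThmBCM}
Let $R\subseteq S$ be the extension constructed above. There is a prime $\fq$ of $R$ with $p\notin\fq$ such that $N=\fq N$ for every $S_\fq$-module $N$ that is flat over $R_\fq$. Consequently $R_\fq$ is a coherent regular factorial local domain containing $\QQ$, of weak global dimension $3$, that satisfies the DST but not the BCM.
\end{thm}

\begin{proof}
By Proposition \ref{PropHull}(ii), some maximal ideal $\fn$ of $E=D[1/p]$ contains $((x,y)E:z^3)$. It contains $x$, $y$ and $z$. Put $\kappa=E/\fn$ and $\Lambda=\kappa[t]_{(t)}$. The map $D[t]\to\kappa[t]$ extends to $H\to\Lambda$. Let $\fq\subset R$ be the preimage of $t\Lambda$. Then $p\notin\fq$, so $\QQ\subseteq R_\fq$.

Let $N$ be an $S_\fq$-module that is flat over $R_\fq$. By \eqref{EqRelation} and flatness,
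\[
gN\subseteq(IN:_N\zeta)=(I:_R\zeta)N .
\]
By \eqref{EqColon}, the image of $(I:_R\zeta)$ in $\Lambda$ lies in $t^2\Lambda$. Hence the torsion-free $\Lambda$-module $N'=N\otimes_R\Lambda$ satisfies $gN'\subseteq t^2N'$. So $g$ acts on $N'$ as $t\rho$, where $\rho$ is a $\Lambda$-linear endomorphism that is zero modulo $t$.

By \eqref{EqXYZ}, the images of $X,Y,Z$ in $\Lambda$ are $\alpha_1t^m,\alpha_2t^m,\alpha_3t^m$. So $Z^\ell$ maps to $\alpha_3^\ell t^q$, and $e_j(X,Y,Z)$ maps to $e_j(\alpha)t^{qj}$. Let the equation of Proposition \ref{PropFermat}(ii) act on $N'$, divide it by $t^{qd}$, and reduce modulo $t$. We find that $N'/tN'$ is killed by the scalar
\[
(-\alpha_3^\ell)^d+e_1(\alpha)(-\alpha_3^\ell)^{d-1}+\dots+e_d(\alpha).
\]
This scalar is a unit of $V'$, because $\alpha_3\equiv1$ and $e_j(\alpha)\equiv0$ modulo $\varpi$, the latter by \eqref{EqM}. Hence
\[
(N/\fq N)\otimes_{R_\fq/\fq R_\fq}\kappa=N'/tN'=0,
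\]
and so $N=\fq N$. The last assertion now follows from Remark \ref{RemCoherent} and Proposition \ref{PropPositive}.
\end{proof}

\begin{rem}
We close with three comments on the examples.
\begin{enumerate}[(i)]
\item The element $z^3$ is integral over $(x,y)^3$ in $D$ and does not lie in $(x,y)$. In a Noetherian regular ring this is excluded by the Brian\c con--Skoda theorem \cite{LT}. This is the point at which the construction cannot be carried out with Noetherian rings. Mixed characteristic is used twice: the Reynolds operator needs a generic fiber of characteristic zero, and the integrality of $w$ needs the $q$-th roots of unity to be congruent to $1$.

\item The ring $D$ satisfies the DST, by Proposition \ref{PropPositive}. The local ring $H$ of $D[t]$ does not: by faithful flatness, $\fb H$ is not contracted from $S\otimes_RH$. So the DST does not pass to polynomial extensions. In particular, the valuation ring in Lyu's theorem \cite{Lyu}, which has weak global dimension at most $1$, cannot be replaced by a coherent local ring of weak global dimension $2$, even for smooth algebras.

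\item We have not controlled the Krull dimension of $R$, and we have not shown that polynomial rings over $R$ are coherent. We do not know whether the DST holds for coherent regular rings of mixed characteristic that have finite Krull dimension, or for those over which all polynomial rings are coherent.
\end{enumerate}
\end{rem}

\begin{thebibliography}{99}

\bibitem{Alper} J. Alper, \emph{Adequate moduli spaces and geometrically reductive group schemes}, Algebr. Geom. \textbf{1} (2014), 489--531.

\bibitem{Andre} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{127} (2018), 71--93.

\bibitem{AD} B. Antieau and R. Datta, \emph{Valuation rings are derived splinters}, Math. Z. \textbf{299} (2021), 827--851.

\bibitem{AM} M. F. Atiyah and I. G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{Bertin} J. Bertin, \emph{Anneaux coh\'erents r\'eguliers}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{273} (1971), A1--A2.

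\bibitem{Bhatt} B. Bhatt, \emph{On the direct summand conjecture and its derived variant}, Invent. Math. \textbf{212} (2018), 297--317.

\bibitem{BS} B. Bhatt and P. Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem{Bruns} W. Bruns, \emph{The existence of generic free resolutions and related objects}, Math. Scand. \textbf{55} (1984), 33--46.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay Rings}, revised edition, Cambridge University Press, 1998.

\bibitem{Fossum} R. M. Fossum, \emph{The Divisor Class Group of a Krull Domain}, Springer, 1973.

\bibitem{FvdK} V. Franjou and W. van der Kallen, \emph{Power reductivity over an arbitrary base}, Doc. Math., Extra Volume Suslin (2010), 171--195.

\bibitem{Glaz} S. Glaz, \emph{Commutative Coherent Rings}, Lecture Notes in Math. 1371, Springer, 1989.

\bibitem{HeitmannUFD} R. C. Heitmann, \emph{Characterization of completions of unique factorization domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

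\bibitem{HeitmannDS} R. C. Heitmann, \emph{The direct summand conjecture in dimension three}, Ann. of Math. (2) \textbf{156} (2002), 695--712.

\bibitem{HoContracted} M. Hochster, \emph{Contracted ideals from integral extensions of regular rings}, Nagoya Math. J. \textbf{51} (1973), 25--43.

\bibitem{HoTopics} M. Hochster, \emph{Topics in the Homological Theory of Modules over Commutative Rings}, CBMS Regional Conf. Ser. in Math. 24, Amer. Math. Soc., 1975.

\bibitem{HH} M. Hochster and C. Huneke, \emph{Infinite integral extensions and big Cohen--Macaulay algebras}, Ann. of Math. (2) \textbf{135} (1992), 53--89.

\bibitem{Huybrechts} D. Huybrechts, \emph{Lectures on K3 Surfaces}, Cambridge University Press, 2016.

\bibitem{Inose} H. Inose, \emph{On certain Kummer surfaces which can be realized as non-singular quartic surfaces in $\mathbb P^3$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{23} (1976), 545--560.

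\bibitem{LT} J. Lipman and B. Teissier, \emph{Pseudo-rational local rings and a theorem of Brian\c con--Skoda about integral closures of ideals}, Michigan Math. J. \textbf{28} (1981), 97--116.

\bibitem{Lyu} S. Lyu, \emph{Regular rings over valuation rings}, preprint (2026), arXiv:2603.29104.

\bibitem{RSS} P. Roberts, A. K. Singh and V. Srinivas, \emph{Annihilators of local cohomology in characteristic zero}, Illinois J. Math. \textbf{51} (2007), 237--254.

\bibitem{Seshadri} C. S. Seshadri, \emph{Geometric reductivity over arbitrary base}, Adv. Math. \textbf{26} (1977), 225--274.

\bibitem{Tavanfar} E. Tavanfar, \emph{Reductions towards a characteristic free proof of the Canonical Element Theorem}, arXiv preprint (2022).

\end{thebibliography}

\end{document}
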